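# Theta-kernel operators by unfolding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foth and Neretin proved that integral operators with theta-kernels give a projective representation of the category of positive Lagrangian relations, and that the Zak transform identifies them with Gaussian operators. We give a short, self-contained proof of both results. The section on which a theta-kernel acts absorbs one of the kernel's two lattice sums, so the operator factors into an average, a Gaussian operator and a periodization. In a product of two such operators, the middle average and periodization cancel. The factorization also corrects a constant in the identification when the source and target dimensions differ.

## 1. The theorem

Dimensions are arbitrary nonnegative integers. The space $\mathbb R^0$ is a point of mass one, and an empty determinant equals $1$. The dot product is bilinear.

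### Operators

Put $X_n=[0,2\pi]^n$. Let $G_n$ be the space of smooth functions on $\mathbb R^n\times\mathbb R^n$ satisfying
$$
g(y,\eta+2\pi l)=g(y,\eta),\qquad g(y+2\pi l,\eta)=e^{-il\cdot\eta}g(y,\eta)\qquad(l\in\mathbb Z^n).\tag{1}
$$
These functions are bounded, because $|g|$ is periodic. Define the *Zak transform* and the *average* by
$$
Z_nf(y,\eta)=\sum_{l\in\mathbb Z^n}f(y+2\pi l)e^{il\cdot\eta},\qquad
J_ng(y)=(2\pi)^{-n}\int_{X_n}g(y,\eta)\,d\eta .
$$
Termwise differentiation and a shift of the index show that $Z_n$ maps the Schwartz space $\mathcal S(\mathbb R^n)$ into $G_n$.

For a complex symmetric matrix $S$ of size $m+n$, write
$$
b_S(x,y)=\tfrac12\begin{pmatrix}x^t&y^t\end{pmatrix}S\begin{pmatrix}x\\y\end{pmatrix},\qquad x\in\mathbb C^m,\ y\in\mathbb C^n .
$$
When $\operatorname{Re}S<0$, the *Gaussian operator* and the *theta-kernel operator*, normalized as in [FN], are
$$
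\mathcal B[S]f(x)=(2\pi)^{-(m+n)/4}\int_{\mathbb R^n}e^{b_S(x,y)}f(y)\,dy,
$$
$$
\mathcal Q[S]g(x,\xi)=(2\pi)^{-3(m+n)/4}\int_{X_n\times X_n}\sum_{k\in\mathbb Z^m,\ l\in\mathbb Z^n}
e^{b_S(x+2\pi k,\,y+2\pi l)}e^{ik\cdot\xi-il\cdot\eta}g(y,\eta)\,dy\,d\eta .
$$

### Relations

On $V_n=\mathbb C^n\oplus\mathbb C^n$, with elements $v=(v^+,v^-)$, put
$$
\omega(v,\tilde v)=v^+\cdot\tilde v^--v^-\cdot\tilde v^+,\qquad H(v)=2\operatorname{Im}(v^+\cdot\overline{v^-}).
$$
A *morphism* $V_n\to V_m$ is a subspace $P\subset V_n\oplus V_m$ that is Lagrangian for $\omega(w,\tilde w)-\omega(v,\tilde v)$ and satisfies $H(w)>H(v)$ for every nonzero $(w,v)\in P$. The product $P_1P_2$ consists of the pairs $(w,v)$ such that $(w,u)\in P_2$ and $(u,v)\in P_1$ for some $u$.

In the coordinates $z=(v^-,w^-)$ and $p=i(-v^+,w^+)$, the skew form is $-i(p\cdot\tilde z-z\cdot\tilde p)$, and
$$H(w)-H(v)=-2\operatorname{Re}(p\cdot\bar z).$$
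A morphism has dimension $m+n$ and, by positivity, meets $\{z=0\}$ only in $0$. It is therefore a graph $P[S]=\{p=Sz\}$. Such a graph is Lagrangian exactly when $S=S^t$, and is then positive exactly when $\operatorname{Re}S<0$. The matrix $S=S(P)$ is the *Potapov transform* of $P$. For any symmetric $S$, the graph $P[S]$ consists of the pairs
$$
w=(-i\nabla_yb_S,\ y),\qquad v=(i\nabla_xb_S,\ x),\qquad (x,y)\in\mathbb C^{m+n}.\tag{2}
$$

If $D$ is symmetric and $\operatorname{Re}D>0$, then $\operatorname{Re}(\bar a^tDa)>0$ for $a\ne0$. Hence the eigenvalues $\lambda_j$ of $D$ have positive real part. We set $\det D^{-1/2}=\prod_j\lambda_j^{-1/2}$, using principal square roots.

**Theorem (Foth–Neretin).**

**(A)** *Let $P_1:V_q\to V_m$ and $P_2:V_n\to V_q$ be morphisms with Potapov transforms*
$$
S_1=\begin{pmatrix}A&B\\B^t&C\end{pmatrix},\qquad S_2=\begin{pmatrix}K&L\\L^t&M\end{pmatrix}.
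$$
*Then $P_1P_2$ is a morphism with Potapov transform*
$$
S_3=\begin{pmatrix}A&0\\0&M\end{pmatrix}-\begin{pmatrix}B\\L^t\end{pmatrix}(C+K)^{-1}\begin{pmatrix}B^t&L\end{pmatrix},
$$
*and, as operators $G_n\to G_m$,*
$$
\mathcal Q[S_1]\,\mathcal Q[S_2]=\det(-C-K)^{-1/2}\,\mathcal Q[S_3].
$$
*Thus $P\mapsto\mathcal Q[S(P)]$ is a projective representation.*

**(B)** *The map $Z_n:\mathcal S(\mathbb R^n)\to G_n$ is bijective. For every symmetric $S$ of size $m+n$ with $\operatorname{Re}S<0$,*
$$
Z_m\,\mathcal B[S]\,Z_n^{-1}=(2\pi)^{(m-n)/2}\,\mathcal Q[S].
$$
*Equivalently, $U_m\mathcal B[S]U_n^{-1}=\mathcal Q[S]$, where $U_n=(2\pi)^{-n/2}Z_n$.*

Part (A) is Theorem 3.3 and Proposition 3.5 of [FN]. Part (B) is their Theorem 3.4 with its constant corrected. Section 4 explains the correction and extends both identities to $L^2$.

## 2. Earlier proofs and what is new

The multiplication law for Gaussian operators is due to Howe [Ho] and Olshanski. For its description by Lagrangian relations see [NNO, Hö], and for a recent account on $L^2(\mathbb R^n)$ see [GRT]. The model $G_n$ goes back to Cartier [C]. The unitarity of the Zak transform and its inversion formula are classical [F].

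Foth and Neretin prove (A) by multiplying two kernels. They evaluate the resulting fourfold lattice sum using the unitarity of the Zak transform and the complex Gaussian integral, both of which they quote.

Their proof of (B) is a separate and longer argument. The Heisenberg algebra and the Schwartz kernel theorem give the identity up to a scalar. That scalar is then studied using (A), a classification of idempotent relations, and analytic continuation in $S$.

Standard Hilbert space theory offers a shorter route, which I regard as known. One proves that the Zak transform is unitary, transports Hilbert–Schmidt kernels by a tensor product of Zak transforms, and deduces (A) from (B). Theta-kernels are also treated in Neretin's book [N], whose Chapter 8 covers the Cartier model. I did not have access to that chapter, so the comparison below is with [FN] and with this standard route.

The contribution here is to replace the passage between $\mathbb R^n$ and the torus, in both parts, by a single two-line computation (Lemma 1).

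- Both earlier routes start from the isometry property of the Zak transform. Here it is not needed. It is a special case of Lemma 1, whose whole proof is about as short as the usual proof of that special case.
- Part (A) uses no Hilbert space and no surjectivity of $Z_n$. Its only input from Fourier analysis is that a nontrivial character has mean zero.
- Part (B) follows from the same computation with its exact constant. No uniqueness theorem or separate determination of a scalar is required.

The individual devices are classical. Step 1 is unfolding, as in Weil's quotient integral formula. Step 2 is the composition rule for generating functions. Step 3 proves the standard Gaussian integral [F, Appendix A] by a deformation in the style of Moser [M]. Steps 2 and 3 establish known facts and are included so that no part of the work rests on a citation.

## 3. Proof

### Step 1. Unfolding

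For $F\in\mathcal S(\mathbb R^m\times\mathbb R^n)$, define
$$
T_Ff(x)=\int_{\mathbb R^n}F(x,y)f(y)\,dy,
$$
$$
\Theta_Fg(x,\xi)=(2\pi)^{-n}\int_{X_n\times X_n}\sum_{k,l}F(x+2\pi k,y+2\pi l)\,e^{ik\cdot\xi-il\cdot\eta}g(y,\eta)\,dy\,d\eta .
$$
Differentiation under the integral shows that $T_F$ maps bounded continuous functions to Schwartz functions.

**Lemma 1.** *We have $J_nZ_n=\mathrm{id}$ on $\mathcal S(\mathbb R^n)$, and $\Theta_F=Z_mT_FJ_n$ on $G_n$.*

*Proof.* Averaging the series $Z_nf$ over $\eta$ leaves only the term $l=0$. This is the first identity.

For the second, use (1) to replace $e^{-il\cdot\eta}g(y,\eta)$ by $g(y+2\pi l,\eta)$, and integrate over $\eta$. Since the cubes $X_n+2\pi l$ tile $\mathbb R^n$,
$$
\begin{aligned}
\Theta_Fg(x,\xi)&=\sum_ke^{ik\cdot\xi}\sum_l\int_{X_n}F(x+2\pi k,y+2\pi l)\,(J_ng)(y+2\pi l)\,dy\\
&=\sum_ke^{ik\cdot\xi}\,(T_FJ_ng)(x+2\pi k).
\end{aligned}
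$$
All sums and integrals converge absolutely, because $f$ and $F$ decrease rapidly and $g$ is bounded. ∎

Taking $F=e^{b_S}$ and inserting the normalizing constants gives
$$
\boxed{\ \mathcal Q[S]=(2\pi)^{(n-m)/2}\,Z_m\,\mathcal B[S]\,J_n.\ }\tag{3}
$$
Indeed, $-\frac34(m+n)+n+\frac14(m+n)=\frac12(n-m)$. In particular, $\mathcal Q[S]$ maps $G_n$ into $G_m$.

In a product of two such operators, the middle factor $J_qZ_q$ acts on a Schwartz function and cancels:
$$
\mathcal Q[S_1]\mathcal Q[S_2]=(2\pi)^{(n-m)/2}\,Z_m\,\mathcal B[S_1]\mathcal B[S_2]\,J_n.\tag{4}
$$

### Step 2. Completing the square

Write $b_j=b_{S_j}$ and $D=-C-K$. Then $\operatorname{Re}D>0$, so $D$ is invertible. Put $c=D^{-1}(B^tx+Ly)$. For all complex $x,s,y$,
$$
b_1(x,s)+b_2(s,y)=b_3(x,y)-\tfrac12(s-c)^tD(s-c),\tag{5}
$$
because both sides equal $\frac12x^tAx+\frac12y^tMy+s^tDc-\frac12s^tDs$.

Differentiating (5) composes the relations. By (2), the $V_q$-components of an element of $P_1$ and an element of $P_2$ agree exactly when they have the same second coordinate $s$ and
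$$\nabla_s(b_1+b_2)=0.$$
By (5), this equation means $s=c$. At that point the last term of (5) vanishes to second order, so $\nabla_xb_1=\nabla_xb_3$ and $\nabla_yb_2=\nabla_yb_3$. Hence $P_1P_2=P[S_3]$.

If $(w,v)\in P_1P_2$ is nonzero and $u$ is an intermediate vector, then $H(w)\ge H(u)\ge H(v)$, and at least one inequality is strict. Thus $P_1P_2$ is a morphism and $\operatorname{Re}S_3<0$.

### Step 3. Integrating the square

**Lemma 2.** *If $D$ is a symmetric $q\times q$ matrix with $\operatorname{Re}D>0$, and $c\in\mathbb C^q$, then*
$$
\int_{\mathbb R^q}e^{-\frac12(s-c)^tD(s-c)}\,ds=(2\pi)^{q/2}\det D^{-1/2}.
$$

*Proof.* For $0\le\tau\le1$, put
$$
D_\tau=(1-\tau)I+\tau D,\qquad r=s-\tau c,\qquad E=e^{-\frac12r^tD_\tau r},\qquad h(\tau)=\int_{\mathbb R^q}E\,ds .
$$
For some $\varepsilon>0$, the function $E$ and its first derivatives are $O(e^{-\varepsilon|s|^2})$, uniformly in $\tau$. Since $\nabla_sE=-D_\tau r\,E$,
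$$
\partial_\tau E=\bigl(c^tD_\tau r-\tfrac12r^t(D-I)r\bigr)E
=\bigl(\tfrac12D_\tau^{-1}(D-I)r-c\bigr)\cdot\nabla_sE .
$$
Integration by parts gives
$$
h'(\tau)=-\tfrac12\operatorname{tr}\bigl(D_\tau^{-1}(D-I)\bigr)\,h(\tau)
=-\frac12\sum_j\frac{\lambda_j-1}{1-\tau+\tau\lambda_j}\,h(\tau).
$$
Each $1-\tau+\tau\lambda_j$ stays in the right half-plane. Therefore $h(\tau)\prod_j(1-\tau+\tau\lambda_j)^{1/2}$, with principal roots, is constant. Its value at $\tau=0$ is $\int e^{-|s|^2/2}ds=(2\pi)^{q/2}$. Setting $\tau=1$ proves the lemma. ∎

**Proof of (A).** Exponentiate (5) and integrate over $s\in\mathbb R^q$. Lemma 2 and Fubini's theorem give
$$
\mathcal B[S_1]\mathcal B[S_2]=\det D^{-1/2}\,\mathcal B[S_3]
$$
on bounded continuous functions. Substitute this into (4) and apply (3) to $S_3$. ∎

**Proof of (B).** By (3), it suffices to show that the left inverse $J_n$ of $Z_n$ is also a right inverse. Let $g\in G_n$ and $f=J_ng$. By (1),
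$$
f(y+2\pi l)=(2\pi)^{-n}\int_{X_n}g(y,\eta)e^{-il\cdot\eta}\,d\eta .
$$
These are the Fourier coefficients of the smooth periodic function $g(y,\cdot)$. Integration by parts in $\eta$ shows that they and all their $y$-derivatives decrease faster than any power of $|l|$, uniformly for $y\in X_n$. Hence $f\in\mathcal S(\mathbb R^n)$. The series $Z_nf(y,\cdot)$ is the Fourier series of $g(y,\cdot)$, so $Z_nf=g$. ∎

## 4. Complements

**The $L^2$ statements.** Apply Lemma 1 with $m=0$, $F=\bar f$ and $g=Z_nf$, where $f\in\mathcal S(\mathbb R^n)$. It reads
$$
(2\pi)^{-n}\int_{X_n\times X_n}|Z_nf|^2=\int_{\mathbb R^n}|f|^2 .
$$
The space $G_n$ is dense in $L^2(X_n\times X_n)$, since every smooth function with compact support in the open cube extends by (1) to an element of $G_n$. Thus $U_n$ extends to a unitary operator $L^2(\mathbb R^n)\to L^2(X_n\times X_n)$, with Lebesgue measure on both sides.

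The operators $\mathcal B[S]$ and $\mathcal Q[S]$ have square-integrable kernels, so they are bounded. The identities in (A) and (B) therefore hold on $L^2$ by continuity.

**The constant in (B).** The arXiv version of [FN] states $Z_m\mathcal B[S]Z_n^{-1}=\mathcal Q[S]$ for all $m,n$. This agrees with (B) when $m=n$. Otherwise the extra factor is necessary.

For example, take $n=0$, $m=1$ and $S=(-1)$, and put $\theta=Z_1(e^{-x^2/2})\neq0$. The definitions give
$$
Z_1\mathcal B[S]Z_0^{-1}1=(2\pi)^{-1/4}\theta,\qquad \mathcal Q[S]1=(2\pi)^{-3/4}\theta .
$$
The factors $(2\pi)^{(m-n)/2}$ telescope under composition, so (A) holds exactly as stated in [FN].

**The Potapov coordinates.** In [FN] these are written without the factor $i$ in $p=i(-v^+,w^+)$. With the given form $H$, that factor is needed for positivity to mean $\operatorname{Re}S<0$, the condition used throughout [FN]. It amounts to the same rescaling of $v^+$ in every $V_n$, and it changes neither the product formula nor the operators.
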